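\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Norm inflation without power series]{Norm inflation for the generalized Boussinesq and Kawahara equations without power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Okamoto's theorem on norm inflation at every initial datum for the generalized Boussinesq equation.
One contraction estimate and the positivity of the Fej\'er kernel replace the power series expansion.
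The original argument inflates the pair $(u,\partial_t u)$, whereas the theorem asserts that $u$ itself inflates.
We prove the latter in the whole stated range; only the quadratic and cubic equations on the line need an additional argument for this.
A short proof for the Kawahara equation is included.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions of the generalized Boussinesq equation
\begin{equation}\label{gB}
\partial_t^2u-\Delta u+\Delta^2u+\Delta(u^p)=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
with data $(u,\partial_tu)(0)$ in the Hilbert space $\HH^s:=H^s(\R^d)\times H^{s-2}(\R^d)$.
Here $p\ge2$ is an integer.
Without the term $\Delta u$ the equation has a scaling symmetry, whose critical index is $s_c:=\frac d2-\frac2{p-1}$.

For $d=1$ and $p=2$, Kishimoto \cite{Kis13} proved well-posedness when $s\ge-\frac12$ and discontinuity of the flow at zero when $s<-\frac12$.
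For general $p$, Geba, Himonas and Karapetyan \cite{GHK} showed that the flow is not smooth at low regularity.
The following result is the main theorem of Okamoto \cite{Ok}.

\begin{thm}\label{main}
Suppose that we are in one of the following cases:
\begin{itemize}
\item $d=1$, $p=3$ and $s\le-\frac12$;
\item $d\ge1$, $p=2$ and $s<-\frac12$;
\item $d\ge1$, $p\ge3$ and $s<\min(s_c,0)$.
\end{itemize}
Given $(u_0,u_1)\in\HH^s$ and $\eps>0$, one can find a solution $u$ of \eqref{gB} and a time $t_\eps\in(0,\eps)$ with $\|u(0)-u_0\|_{H^s}+\|\partial_tu(0)-u_1\|_{H^{s-2}}<\eps$ and
\begin{equation}\label{NI}
\|u(t_\eps)\|_{H^s}>\eps^{-1}.
\end{equation}
Thus the flow map is continuous at no point of $\HH^s$.
\end{thm}

The proof in \cite{Ok} uses the method of Bejenaru--Tao \cite{BT}, Iwabuchi--Ogawa \cite{IO}, Kishimoto \cite{Kis} and Oh \cite{Oh}, as do later papers such as \cite{FO,dR}.
One expands the solution in a power series, bounds the number of terms of each order and the size of their Fourier supports, and sums in $H^s$.
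A separate step passes from zero data to general data.

We do not estimate the remainder in $H^s$.
A lower bound for the norm only requires a pointwise lower bound for $\widehat u$ on one box, and the pointwise error is controlled by the estimate that constructs the solution.
The same estimate absorbs the datum $(u_0,u_1)$.
The main term is an integral of nonnegative quantities, so it is enough to exhibit one resonant interaction.

One point about the statement needs care.
The argument in \cite{Ok} bounds from below the $H^s$ norm of $v=u-i(1-\Delta)^{-1}\partial_tu$.
What it gives is therefore
\begin{equation}\label{NIpair}
\|(u,\partial_tu)(t_\eps)\|_{\HH^s}>\eps^{-1}.
\end{equation}
The leading term there is essentially imaginary, so it contributes to $\partial_tu$, and \eqref{NI} does not follow directly.
Our short argument, in \S\S\ref{sec:gen}--\ref{sec:proof}, gives \eqref{NIpair} in every case, and it gives \eqref{NI} unless $d=1$ and $p\in\{2,3\}$.
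These two sections replace the whole proof in \cite{Ok}.
The passage to \eqref{NI} for the two remaining equations is longer, and has no counterpart there.

The same idea applies to the Kawahara equation
\begin{equation}\label{Kaw}
\partial_tu-\partial_x^5u+\mathfrak b\,\partial_x^3u+\partial_x(u^2)=0,\qquad \mathfrak b\in\{-1,0,1\},
\end{equation}
which is well-posed in $H^s(\R)$ for $s\ge-2$ by Kato \cite{Kat}.
We recover the second theorem of \cite{Ok}.

\begin{thm}\label{thm:Kaw}
Let $s<-2$, $u_0\in H^s(\R)$ and $\eps>0$.
Then some solution of \eqref{Kaw} satisfies $\|u(0)-u_0\|_{H^s}<\eps$ and $\|u(t_\eps)\|_{H^s}>\eps^{-1}$ at a time $t_\eps\in(0,\eps)$.
\end{thm}

Several ingredients are borrowed.
The transfer from high to low frequencies, the data supported on boxes, the Wiener algebra and the pointwise bound by two $L^2$ factors come from \cite{BT,IO,Kis,Oh,Ok}.
Estimating a remainder in place of a series is familiar from Bourgain--Pavlovi\'c \cite{BP} and Bona--Dai \cite{BD}.
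In \S\ref{sec:line} we use the gluing of distant solutions (compare Bourgain--Li \cite{BL}), normal forms (Shatah \cite{Sh}; see Oh--Stefanov \cite{OS} for the periodic Boussinesq equation) and the wave packet method of Ifrim--Tataru \cite{IT}.
The cubic analysis descends from Hayashi--Naumkin \cite{HN}, and is closest to the almost global existence theorem of Murphy--Pusateri \cite{MP}.
No result of these papers is assumed.

In \S\ref{sec:gen} we prove the pointwise lower bound, and in \S\ref{sec:proof} we choose its parameters.
Section \ref{sec:line} completes the proof of \eqref{NI} on the line.
Section \ref{sec:Kaw} treats the Kawahara equation.

We close with notation.
Put $\lr\xi=(1+|\xi|^2)^{1/2}$, and normalize the Fourier transform so that $\widehat{fg}=\widehat f*\widehat g$.
We write $\|f\|_{H^s}=\|\lr\xi^s\widehat f\|_{L^2}$ and $|f|_q=\|\widehat f\|_{L^q}$.
For functions of $t\in[0,T]$, the symbol $|\cdot|_q$ includes the supremum in $t$.
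By Young's inequality,
\begin{equation}\label{Young}
|fg|_q\le|f|_1|g|_q,\qquad |fg|_\infty\le|f|_2|g|_2 .
\end{equation}
Let $X$ be the Banach algebra with norm $|\cdot|_1+|\cdot|_2$.
By density, we assume throughout that $\widehat u_0$ and $\widehat u_1$ are bounded and compactly supported.
Implicit constants may depend on $d,p,s,u_0,u_1$, and $a\ll b$ means that $a/b$ is at most a sufficiently small such constant.

\section{A general lower bound}\label{sec:gen}

Let $\lambda(\xi)=|\xi|\lr\xi$.
We write \eqref{gB} as $u=z+\I(u^p)$, where
\[
\widehat z(t)=\cos(t\lambda)\widehat u(0)+\frac{\sin(t\lambda)}{\lambda}\partial_t\widehat u(0),\qquad
\widehat{\I F}(t)=|\xi|^2\int_0^t\frac{\sin((t-t')\lambda)}{\lambda}\widehat F(t')\,dt' .
\]

\begin{lem}\label{lem:lwp}
If $z\in C([0,T];X)$ and $T|z|_1^{p-1}\ll1$, there is a solution $u\in C([0,T];X)$, and $|u-z|_q\lesssim T|z|_1^{p-1}|z|_q$ for $q=1,2$.
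\end{lem}

\begin{proof}
Since $|\xi|^2\le\lambda$, we have $|\I F|_q\le T|F|_q$.
By \eqref{Young}, the map $u\mapsto z+\I(u^p)$ is a contraction on $\{u:|u|_q\le2|z|_q,\ q=1,2\}$, and its fixed point obeys the stated bound.
\end{proof}

As usual, the solution continues as long as $|u(t)|_1$ stays bounded, and it inherits the $H^\infty$ regularity of the data used below.

Let $B\subset\R^d$ be a box centered at the origin, let $k_1,\dots,k_p\in\R^d$ have sum $k$, and let $R>0$.
Define a real function $f$ by
\[
\widehat f=R\,\bm 1_\Omega,\qquad \Omega=\bigcup_{j=1}^p\big((k_j+B)\cup(-k_j+B)\big).
\]

\begin{prop}\label{prop:low}
Let $0<T\le1$, and assume the following.
\begin{enumerate}
\item[(a)] $R|B|\ge1$ and $R|B|^{1/2}\gg1$.
\item[(b)] $\delta:=T(R|B|)^{p-1}\ll1$, and $T\lambda\ll1$ on $k+B$.
\item[(c)] There are signs $\sigma_j$ such that $T|\sum_j\sigma_j\lambda(\eta_j)|\le1$ whenever $\eta_j\in k_j+B$.
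\end{enumerate}
Then the solution with data $(u_0+f,u_1)$ exists on $[0,T]$, and $w=u-z$ satisfies
\[
|\widehat w(T,\xi)|\gtrsim\delta RT|\xi|^2\qquad\text{for }\xi\in k+B .
\]
\end{prop}

\begin{proof}
Define $h$ by $\widehat h(t)=\cos(t\lambda)\widehat f$, and put $S=R^p|B|^{p-1}$.
For $q=1,2$ we have $|z-h|_q\lesssim1$.
Hence (a), (b) and Lemma \ref{lem:lwp} give a solution with
\[
|u|_q+|h|_q\lesssim R|B|^{1/q},\qquad |u-h|_2\lesssim1+\delta R|B|^{1/2}\ll R|B|^{1/2}.
\]
By \eqref{Young}, $|u^p|_\infty\lesssim S$ and $|u^p-h^p|_\infty\ll S$.
On $k+B$ we also have $|\lambda^{-1}\sin(t\lambda)-t|\ll T$ for $0\le t\le T$.
Therefore, on $k+B$,
\begin{equation}\label{err}
\Big|\widehat w(T,\xi)-|\xi|^2\int_0^T(T-t)\,\widehat{h^p}(t,\xi)\,dt\Big|\ll|\xi|^2T^2S .
\end{equation}
Expanding the product of cosines and summing over the $2^p$ choices of signs, we get
\[
\widehat{h^p}(t,\xi)=\frac{R^p}{2^p}\sum_{\pm}\int_{\substack{\eta_1+\dots+\eta_p=\xi\\ \eta_j\in\Omega}}\cos\Big(t\sum_j\pm\lambda(\eta_j)\Big).
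\]
The Fej\'er kernel $\int_0^T(T-t)\cos(t\Phi)\,dt=(1-\cos T\Phi)/\Phi^2$ is nonnegative, and it is $\gtrsim T^2$ when $T|\Phi|\le1$.
We may thus keep only the signs $\sigma_j$ and the frequencies $\eta_j\in k_j+B$.
The $p$-fold convolution of $\bm1_B$ is $\gtrsim|B|^{p-1}$ on $B$, so the time integral in \eqref{err} is $\gtrsim T^2S=\delta RT$.
\end{proof}

Since $w(T)=\int_0^T\partial_tw\,dt$, the proposition yields both
\begin{align}
\|w(T)\|_{H^s}&\gtrsim\delta RT\,\big\||\xi|^2\lr\xi^{s}\big\|_{L^2(k+B)},\label{low1}\\
\sup_{0<t\le T}\|\partial_tw(t)\|_{H^{s-2}}&\gtrsim\delta R\,\big\||\xi|^2\lr\xi^{s-2}\big\|_{L^2(k+B)}.\label{low2}
\end{align}

\section{Proof of Theorem \ref{main}: choice of parameters}\label{sec:proof}

For $t\le1$ we have $\|(z,\partial_tz)(t)\|_{\HH^s}\lesssim1+\|f\|_{H^s}$.
So \eqref{NI} follows if we satisfy (a)--(c) with $T<\eps$ in such a way that $\|f\|_{H^s}\to0$ while the right side of \eqref{low1} tends to infinity.
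Likewise, \eqref{low2} leads to \eqref{NIpair}.
In each case we first fix a small $c\in(0,\eps)$ and then let $N\to\infty$.

\smallskip\noindent
\textbf{Case 1: $p\ge3$, $(d,p)\ne(1,3)$, $s<\min(s_c,0)$.}
Let $A=N/\log N$.
We choose frequencies and signs with
\[
|k_j|\sim N,\qquad k=Ae_1,\qquad \sum_j\sigma_j|k_j|^2=0 .
\]
If $p=3$, then $d\ge2$, and we take $Ne_1+ae_2$, $Ne_1-ae_2$, $(A-2N)e_1$ with signs $(+,+,-)$, where $2N^2+2a^2=(2N-A)^2$.
If $p\ge4$, we split the indices into at least two blocks of size two or three.
A block is either $(ae_1,ae_1)$ with signs $(+,-)$, or $(3ae_1,4ae_1,-5ae_1)$ with signs $(+,+,-)$.
It has sum $2ae_1$, and we choose the numbers $a$, one for each block, with $|a|\sim N$ and total $A/2$.

Put $T=cA^{-2}$, and determine $R$ and the cube $B$ by
\[
R|B|=A^{\frac2{p-1}},\qquad R|B|^{1/2}=(AN)^{-s/2}.
\]
Then $|B|^{1/2}=N^{\frac d2+s-s_c+o(1)}$, so $B$ has side at most $N^{1-\kappa}$ for some $\kappa>0$.
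Thus (a) and (b) hold, with $\delta=c$.
Since $\lambda(\eta)=|\eta|^2+O(1)$, the quantity in (c) is $O(A^{-2}(N^{2-\kappa}+1))=o(1)$.
Finally,
\[
\|f\|_{H^s}\lesssim(\log N)^{s/2}\to0,\qquad \|w(T)\|_{H^s}\gtrsim c^2(\log N)^{-s/2}\to\infty .
\]

\smallskip\noindent
\textbf{Case 2: $p=2$, $d\ge2$, $s<-\frac12$.}
Take $k_1=-k_2=Ne_1$, $B=[-\frac1N,\frac1N]\times[-1,1]^{d-1}$, $R=N$ and $T=c$.
On $\Omega$ we have $\lambda=N^2+O(1)$, so (a)--(c) hold with opposite signs.
Here $\|f\|_{H^s}\lesssim N^{s+1/2}$ and $\|w(T)\|_{H^s}\gtrsim c^2N^{1/2}$.

\smallskip\noindent
\textbf{Case 3: $p=2$, $d=1$, $s<-\frac12$.}
Take $k_1=-k_2=N$ with opposite signs, $B=[-1,1]$, $R=N^{1/2}\log N$ and $T=c/N$.
Then (a)--(c) hold, $\|f\|_{H^s}\lesssim N^{s+1/2}\log N$, and the right side of \eqref{low2} is $\sim c(\log N)^2$.

\smallskip\noindent
\textbf{Case 4: $p=3$, $d=1$, $s\le-\frac12$.}
Take $(k_1,k_2,k_3)=(2N,2N,-4N)$ with any signs, $B=[-N,N]$ and $T=c(N\lr R)^{-2}$.
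Let $R=\log N$ if $s<-\frac12$, and $R=(\log N)^{-1/8}$ if $s=-\frac12$.
Then (a)--(c) hold and $\|f\|_{H^s}\lesssim RN^{s+1/2}\to0$.
The right side of \eqref{low2} is $\sim c\log N$ in the first case, and $\sim cR^3(\log N)^{1/2}=c(\log N)^{1/8}$ in the second.

\smallskip
This proves \eqref{NIpair} in all cases of Theorem \ref{main}, and \eqref{NI} in Cases 1 and 2.

\section{Inflation of $u$ itself in Cases 3 and 4}\label{sec:line}

In this section $d=1$.
The large velocity found above needs more time to produce a large $u$ than Lemma \ref{lem:lwp} provides.

\subsection{Reduction to small solutions}
We use the following stability property.
\begin{itemize}
\item[(S)] Suppose that $v_n$ is bounded in $C([0,T];X)$ and that $v_n-z_n-\I(v_n^p)\to0$ in this space.
Then for large $n$ the solution of $u_n=z_n+\I(u_n^p)$ exists on $[0,T]$, and $u_n-v_n\to0$.
\end{itemize}
Indeed, as long as $\|u_n-v_n\|_X\le1$, this norm is at most $o(1)+C\int_0^t\|u_n-v_n\|_X\,dt'$, and Gronwall's inequality applies.
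The multiplier in $\I$ may also depend on $n$, provided it stays bounded by $1$.

\begin{lem}\label{lem:ratio}
Suppose that for every $M$ there is a solution $v$ of \eqref{gB} on an interval $[0,T]$ with
\[
T<1/M,\qquad 0<\eta:=\|(v,\partial_tv)(0)\|_{\HH^s}<1/M,\qquad \|v(T)\|_{H^s}\ge M\eta .
\]
Then the conclusion of Theorem \ref{main} holds.
\end{lem}

\begin{proof}
The solution $u^0$ with data $(u_0,u_1)$ satisfies $\|u^0(t)\|_{H^s}\le C_0$ on some interval $[0,T_0]$.
Take $M>\max(1/T_0,4/\eps)$ and an integer $J$ with $\eps/4\le\sqrt J\eta\le\eps/2$.
Put
\[
v_n(t,x)=u^0(t,x)+\sum_{j=1}^Jv(t,x-jn).
\]
The product of two different summands tends to $0$ in $C([0,T];X)$, because the trajectories are compact in $X$ and $C_c^\infty$ is dense in $X$.
By (S), the solution $u_n$ with the same data as $v_n$ satisfies $u_n-v_n\to0$.
The translates are asymptotically orthogonal in every Sobolev space.
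Hence the $\HH^s$ distance from the data of $u_n$ to $(u_0,u_1)$ tends to $\sqrt J\eta\le\eps/2$, while $\liminf\|u_n(T)\|_{H^s}\ge M\eps/4-C_0$.
It remains to take $M$ large.
\end{proof}

\subsection{The quadratic equation}
Let $p=2$ and $s<-\frac12$.
Put $\omega(\xi)=\xi\lr\xi$ and $m(\xi)=|\xi|/\lr\xi$.
Let $u$ have the same data as the real free wave $h$ given by
\[
\widehat h(t,\xi)=N^{1/2}e^{it\omega(\xi)}\bm1_\Omega(\xi),\qquad \Omega=\{\xi:||\xi|-N|\le1\}.
\]
These data are $O(N^{s+1/2})$ in $\HH^s$.
By Lemma \ref{lem:ratio}, it suffices to show that $\|u(T)\|_{H^s}\gtrsim T$ for each small fixed $T$ and all large $N$.

Writing $\nu=(\omega(\eta)+\omega(\xi-\eta))/\xi$ and integrating in time, we find
\[
\widehat{\I(h^2)}(t,\xi)=N\int_{\eta,\,\xi-\eta\in\Omega}\frac{e^{it\nu\xi}-\cos t\omega(\xi)-i\nu\lr\xi^{-1}\sin t\omega(\xi)}{\lr\xi^2-\nu^2}\,d\eta .
\]
Either $|\xi|=2N+O(1)$ and $\nu=N+O(1)$, or $|\xi|\le2$ and $\nu=2N+O(1)$.
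Therefore
\begin{equation}\label{ell}
|\I(h^2)-\ell|_1\lesssim N^{-1},\qquad\text{where}\quad \widehat\ell(t,\xi)=i\lr\xi^{-1}(2-|\xi|)_+\sin t\omega(\xi).
\end{equation}
Note that $|\ell(t)|_1\sim t$ for $0\le t\le1$.

Next let $\xi=\eta+\zeta$ with $\eta\in\Omega$.
In some order, $|\xi|,|\eta|,|\zeta|$ are $a\le b\le a+b$, with $b\ge(N-1)/2$.
For all signs,
\begin{align*}
|\lambda(\xi)\pm\lambda(\eta)\pm\lambda(\zeta)|&\ge\lambda(a+b)-\lambda(a)-\lambda(b)\\
&\ge a(\lr{a+b}-\lr a)\ge a(b-1)\gtrsim Nm(\xi)m(\zeta).
\end{align*}
Hence, for $0\le t_0\le t\le1$,
\[
\Big|\int_{t_0}^tm(\xi)\sin((t-t')\lambda(\xi))\,e^{it'(\omega(\eta)\pm\lambda(\zeta))}dt'\Big|\lesssim\min\Big(1,\frac1{Nm(\zeta)}\Big).
\]
We apply this to $\I(h\ell)$ with $t_0=0$, and to $\I(h\,\I F)$ after exchanging the two time integrals.
In the latter, the inner $\I$ supplies a factor $m(\zeta)$.
The result is
\begin{equation}\label{bil}
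|\I(h\ell)|_1\lesssim N^{-1/2}\log N,\qquad |\I(h\,\I F)|_1\lesssim TN^{-1/2}|F|_1 .
\end{equation}

The function $w=u-h$ solves $w=\I(h^2)+\I F$ with $F=2hw+w^2$.
Substituting once more gives
\[
w=\I(h^2)+\I(w^2)+2\I\big(h\,\I(h^2)\big)+2\I(h\,\I F).
\]
As long as $|w|_1\le1$, we have $|F|_1\lesssim N^{1/2}|w|_1$, and \eqref{ell} and \eqref{bil} give
\[
|w-\ell|_1\lesssim T|w|_1+N^{-1/2}\log N .
\]
By continuity, for small $T$ and large $N$ the solution exists on $[0,T]$, with $|w|_1\lesssim T$ and $|w-\ell|_1\lesssim T^2$.
Thus $\|u(T)\|_{H^s}\gtrsim\|\widehat w(T)\|_{L^1(-2,2)}\gtrsim T$, as required.

\subsection{The cubic equation}
Let $p=3$ and $s\le-\frac12$.
For $\widehat\phi\in C_c^\infty(\R\setminus\{0\})$ and small $\alpha>0$, consider
\begin{equation}\label{NLS}
i\partial_tV+\partial_x^2V+(\Re V)^3=0,\qquad V(1)=\alpha\phi .
\end{equation}
By the standard local theory, $V$ exists and remains a Schwartz function as long as it is bounded.
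Constants may now depend on $\phi$.

\begin{prop}\label{prop:cubic}
Let $K=\alpha^{-5}$.
For a suitable $\phi$ and all small $\alpha$, the solution exists on $[1,e^K]$ and $\|\Re V(e^K)\|_{\dot H^s}\gtrsim\alpha^{1/2}$.
\end{prop}

Let us first see that this completes the proof of Theorem \ref{main}.
The function $U(t)=\Re V(1+t)$ solves $\partial_t^2U+\partial_x^4U+\partial_x^2(U^3)=0$ with data $(U_0,U_1)=\alpha(\Re\phi,-\Im\phi'')$.
Let $v(t,x)=NU^N(N^2t,Nx)$ be the solution of \eqref{gB} for which $U^N$ has data $(U_0,U_1)$.
The data of $v$ are $O(\alpha N^{s+1/2})$ in $\HH^s$.
The function $U^N$ solves the integral equation of \S\ref{sec:gen} with $\lambda$ replaced by $|\xi|(N^{-2}+\xi^2)^{1/2}$.
For fixed $\alpha$, dominated convergence and (S) give $U^N\to U$ in $C([0,t_*];X)$, where $t_*=e^K-1$.
By Fatou's lemma,
\[
\liminf_{N\to\infty}N^{-s-1/2}\|v(t_*/N^2)\|_{H^s}\ge\|U(t_*)\|_{\dot H^s}\gtrsim\alpha^{1/2}.
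\]
So Lemma \ref{lem:ratio} applies, with $\alpha$ small and then $N$ large.

The idea of the proposition is that $\int V\,dx$ moves from $0$ to size $\alpha^3$ and stays there.
Each later dyadic time interval then adds about $\alpha^6$ to $\|\Re V\|_{\dot H^{-1/2}}^2$.

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
Put $\tau=\log t$, $y=x/\sqrt t$ and $\theta=y^2/4$.
Write $V=t^{-1/2}e^{i\theta}g(\tau,y)$ and $Q=\Re(e^{i\theta}g)$.
With $\T=\partial_\tau+\frac y2\partial_y$, equation \eqref{NLS} becomes
\begin{equation}\label{geq}
\T g=ig_{yy}+iG,\qquad G=e^{-i\theta}Q^3=\tfrac38|g|^2g+\sum_{n\in\{2,-2,-4\}}e^{in\theta}G_n(g),
\end{equation}
where each $G_n$ is a cubic monomial in $g,\overline g$.
Let $\|\cdot\|$ be the $L^2_y$ norm, and define the following functions of $\tau$:
\[
b=\|g\|_{L^\infty},\qquad D=\|g_y\|,\qquad \mu=\int V\,dx=\int e^{i\theta}g\,dy,\qquad E=|\mu|^3+b^2D .
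\]
In Steps 1--3 we assume that $b\le b_0$, a small absolute constant.
Fix $0\le\chi\in C_c^\infty(-1,1)$ with integral $1$.

\smallskip\noindent
\emph{Step 1: the mean.}
For $n\ne0$ and $y\ge0$ we have $\int_y^\infty e^{in\theta}=O(\lr y^{-1})$.
Integration by parts on each half-line gives
\begin{equation}\label{Fresnel}
\Big|\int e^{in\theta}F\,dy-c_nF(0)\Big|\lesssim\int\frac{|F_y|}{\lr y}\,dy\lesssim\|F_y\|,\qquad c_n=\int e^{in\theta}dy\ne0 .
\end{equation}
In particular $|\mu-c_1g(\tau,0)|\lesssim D$.
Together with $|g|\le b$, this gives $|g(\tau,0)|^3\lesssim E$.
Hardy's inequality, applied to $g^3-g(\tau,0)^3$, then yields
\begin{equation}\label{Hardy}
|g(\tau,0)|^3+\big\|\lr y^{-1}g^3\big\|\lesssim E .
\end{equation}
By \eqref{NLS}, $\partial_\tau\mu=i\int Q^3dy$.
Only the phases $e^{\pm i\theta}$ and $e^{\pm3i\theta}$ occur in $Q^3$, so \eqref{Fresnel} gives
\begin{equation}\label{mu}
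|\partial_\tau\mu|\lesssim E .
\end{equation}

\smallskip\noindent
\emph{Step 2: transport of the modulus.}
Let $\gamma=\chi*g$.
Then $|g-\gamma|\lesssim D$ and
\[
\T\gamma=\big(\tfrac y2\chi+i\chi'\big)*g_y+i\chi*G .
\]
The first term is $O(D)$, and $\chi*(|g|^2g)=|\gamma|^2\gamma+O(D)$.
The other terms of $(\chi*G)(y_0)$ are $O(E)$, by \eqref{Hardy} and \eqref{Fresnel} with $F=\chi(y_0-\cdot)G_n(g)$.
Thus $\T\gamma=\frac{3i}8|\gamma|^2\gamma+O(D+|\mu|^3)$.
The cubic term only rotates $\gamma$, so
\begin{equation}\label{transport}
\Big|\frac d{d\tau}|\gamma(\tau,y_0e^{\tau/2})|\Big|\lesssim D+|\mu|^3\qquad\text{for every }y_0 .
\end{equation}

\smallskip\noindent
\emph{Step 3: decay of $D$.}
Let $L=\T+\frac12-i\partial_y^2$.
Differentiating \eqref{geq}, we get
\begin{equation}\label{Lg}
Lg_y=-\sum_n\frac{ny}2e^{in\theta}G_n(g)+O_{L^2}(E).
\end{equation}
We remove the sum by a normal form, after smoothing $g$ at the scale $r=\lr y^{-1}$.
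Put
\[
\widetilde g(y)=\int\chi(\zeta)g(y+\zeta r)\,d\zeta,\qquad H(y)=\int_{-1}^1|g_y(y+\zeta r)|\,d\zeta .
\]
Since $|r'|\le\frac12$, we have $\|H\|\lesssim D$.
Also $|g(y+\zeta r)-g(y)|\le rH$ for $|\zeta|\le1$, and
\begin{align*}
\widetilde g_y&=\int\chi(\zeta)(1+\zeta r')\,g_y(y+\zeta r)\,d\zeta,\\
\T\widetilde g&=\int\chi(\zeta)\Big[(\T g)(y+\zeta r)+\frac\zeta2(yr'-r)\,g_y(y+\zeta r)\Big]d\zeta .
\end{align*}
An integration by parts in $\zeta$ removes one derivative from $g$ at the cost of a factor $r^{-1}$.
Using \eqref{geq}, we obtain
\[
|\widetilde g-g|\le rH,\quad |\widetilde g_y|\lesssim\min(H,b/r),\quad |\widetilde g_{yy}|\lesssim H/r,\quad |\T\widetilde g|\lesssim H/r+|g|^3 .
\]
Hence $P_n=G_n(\widetilde g)$ satisfies
\begin{equation}\label{Pn}
r^{-1}|P_n-G_n(g)|+|\partial_yP_n|+r\big(|P_n|+|\partial_y^2P_n|+|\T P_n|\big)\lesssim b^2H+r|g|^3 ,
\end{equation}
and the right side is $O_{L^2}(E)$ by \eqref{Hardy}.
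Now take $F=yr^2P_n$ in the identity
\[
L(e^{in\theta}F)=e^{in\theta}\Big(\frac{in(n+1)}4y^2F+\frac{n+1}2F+nyF_y+\T F-iF_{yy}\Big).
\]
By \eqref{Pn}, $y^2F=yG_n(g)+O_{L^2}(E)$, and the other four terms are $O_{L^2}(E)$.
Comparing with \eqref{Lg}, we see that
\[
Y=g_y-\sum_n\frac{2i}{n+1}\,yr^2e^{in\theta}P_n\qquad\text{satisfies}\qquad\|LY\|+\|Y-g_y\|\lesssim E .
\]
For small $b_0$ it follows that $D\lesssim\|Y\|+|\mu|^3$.
Since $\Re\int\overline Y\,LY\,dy=\frac12\partial_\tau\|Y\|^2+\frac14\|Y\|^2$, we also get $\partial_\tau\|Y\|\le-\frac18\|Y\|+C|\mu|^3$.
Therefore
\begin{equation}\label{D}
D(\tau)\lesssim\alpha e^{-\tau/8}+\sup_{[0,\tau]}|\mu|^3 .
\end{equation}

\smallskip\noindent
\emph{Step 4: the bootstrap and the choice of $\phi$.}
Initially $\mu=0$ and $b\lesssim\alpha$.
As long as $\tau\le K$, $b\le b_0$ and $|\mu|\le\alpha^{11/4}$, estimate \eqref{D} gives
\begin{equation}\label{boot}
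D+|\mu|^3\lesssim\alpha e^{-\tau/8}+\alpha^{33/4},\qquad\text{where } K\alpha^{33/4}=o(\alpha^3).
\end{equation}
Then \eqref{transport} gives $b\lesssim\alpha$, and \eqref{mu} gives
\begin{equation}\label{mu2}
|\partial_\tau\mu|\lesssim\alpha^3e^{-\tau/8}+\alpha^{33/4},
\end{equation}
so that $|\mu|\lesssim\alpha^3$.
By continuity, the solution exists and these bounds hold for $0\le\tau\le K$.

On bounded time intervals, $V/\alpha\to e^{i(t-1)\partial_x^2}\phi$ in $X\subset L^3$ as $\alpha\to0$, as in Lemma \ref{lem:lwp}.
Estimate \eqref{mu2} controls the tails in time.
Hence the following iterated integral converges, and
\[
\alpha^{-3}\mu(K/2)\to i\kappa(\phi),\qquad \kappa(\phi):=\int_0^\infty\!\!\int_\R\big(\Re e^{it\partial_x^2}\phi\big)^3dx\,dt .
\]
Let $\widehat\phi_0\in C_c^\infty(\R\setminus\{0\})$ be even, nonnegative, and positive at $1$ and $2$.
The derivative of $\sigma\mapsto\kappa(e^{i\sigma\partial_x^2}\phi_0)$ at $0$ is $-\int\phi_0^3\,dx\ne0$.
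We may therefore fix $\phi$ with $\kappa(\phi)\ne0$.

By \eqref{boot}, both $\sup_{[K/2,K]}D$ and $\int_{K/2}^K(D+|\mu|^3)\,d\tau$ are $o(\alpha^3)$.
Step 1 now gives $|g(K/2,y)|\sim\alpha^3$ for $|y|\le1$, and \eqref{transport} gives
\begin{equation}\label{plateau}
|g(K,y)|\sim\alpha^3\qquad\text{for }|y|\le e^{K/4}.
\end{equation}

\smallskip\noindent
\emph{Step 5: the norm at $\tau=K$.}
By scaling, $\|\Re V(e^K)\|_{\dot H^s}=e^{-K(2s+1)/4}\|Q\|_{\dot H^s}$.

Suppose that $s<-\frac12$.
On $[0,1]$ we have $Q=\Re(e^{i\theta}g(K,0))+o(\alpha^3)$, and $\cos\theta$, $\sin\theta$ are linearly independent there.
Testing against two fixed functions in $C_c^\infty(0,1)$ gives $\|Q\|_{\dot H^s}\gtrsim\alpha^3$.
This suffices, since the scaling factor is exponentially large in $K$.

Suppose that $s=-\frac12$.
Choose $\beta\in C_c^\infty(1,e^{K/4})$ with $0\le\beta\le1/y$, $|\beta'|\lesssim y^{-2}$, and $\beta=1/y$ on $[2,\frac12e^{K/4}]$.
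Put $\psi=\beta Q$.
By \eqref{plateau} and \eqref{Fresnel},
\[
\int Q\psi\,dy=\frac12\int\beta|g|^2dy+\frac12\Re\int e^{2i\theta}\beta g^2dy\gtrsim\alpha^6K ,
\]
the last integral being $O(\alpha^6)$.
We have $|\psi|\lesssim\alpha^3/y$ and $|\psi'|\lesssim\alpha^3+|g_y|$.
The trace inequality for the extension $\psi(y)e^{-y\zeta}$ to the half-plane $\zeta>0$ gives
\[
\|\psi\|_{\dot H^{1/2}}^2\lesssim\iint_{\zeta>0}\big|\nabla(\psi e^{-y\zeta})\big|^2dy\,d\zeta\lesssim\int_1^{e^{K/4}}\Big(y\psi^2+\frac{(\psi')^2}y\Big)dy\lesssim\alpha^6K .
\]
By duality, $\|Q\|_{\dot H^{-1/2}}\gtrsim\alpha^3K^{1/2}=\alpha^{1/2}$.
\end{proof}

\section{Norm inflation for the Kawahara equation}\label{sec:Kaw}

\begin{proof}[Proof of Theorem \ref{thm:Kaw}]
We use the classical fact that real $H^\infty$ data give global $H^\infty$ solutions of \eqref{Kaw}.
It follows from the energy method, since the conserved mass and Hamiltonian control the $H^2$ norm.

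Let $R=N^2\log N$, $T=cN^{-4}$ and $\widehat f=R\,\bm1_{\{||\xi|-N|\le1\}}$, so that $\|f\|_{H^s}\to0$.
Let $u$ be the solution with datum $u_0+f$.
Let $z$ and $h$ be the free solutions with data $u_0+f$ and $f$, and put $w=u-z$.
Then
\[
\frac12\frac d{dt}\|w\|_{L^2}^2=-\int\partial_xz\,(2zw+w^2)\,dx .
\]
Since $\|z\|_{L^2}\lesssim R$ and $T\|\partial_xz\|_{L^\infty}\lesssim TNR\to0$, we get $|w|_2=o(R)$ on $[0,T]$.
Hence $|u-h|_2=o(R)$, and $|u^2-h^2|_\infty=o(R^2)$ by \eqref{Young}.

Put $P(\xi)=\xi^5+\mathfrak b\xi^3$.
For $|\xi|\le1$, Duhamel's formula now gives
\[
|\widehat w(T,\xi)|=|\xi|\,\Big|\int_0^T\!\!\int e^{it(P(\eta)+P(\xi-\eta)-P(\xi))}\widehat f(\eta)\widehat f(\xi-\eta)\,d\eta\,dt+o(TR^2)\Big| .
\]
As $P$ is odd, the phase is $O(TN^4)=O(c)$.
For small $c$ we obtain $|\widehat w(T,\xi)|\gtrsim|\xi|TR^2=c|\xi|(\log N)^2$.
Since $\|z(T)\|_{H^s}$ stays bounded, $\|u(T)\|_{H^s}\to\infty$.
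\end{proof}

\end{document}
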